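\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Par}[Thm]{\ }
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{Thm}

\begin{document}

\title{Flat covers and the syntomic topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
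\maketitle

\begin{abstract}
A morphism is syntomic if it is flat, locally of finite presentation, and has local complete intersection fibers. Syntomic covers, and the more general quasi-syntomic covers, are the usual substitutes for flat covers in $p$-adic cohomology. One may ask whether every flat cover can be refined by one of them. We show that this almost never happens. Every Noetherian local ring of dimension at least three has a finite flat cover with no syntomic refinement. Every singular Noetherian local ring of dimension at least two has a finite flat cover with no quasi-syntomic refinement. There is no restriction on the characteristic. Thus the fppf topology is strictly finer than the syntomic topology over any nonempty base. In prime characteristic and dimension at least two, the existence of quasi-syntomic refinements characterizes regularity.
\end{abstract}

\section*{Introduction}

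The syntomic topology lies between the \'etale and the fppf topologies. It is fine enough for extracting $p$-th roots, and its covers can be lifted locally along closed immersions. For these reasons Fontaine and Messing used it to compute crystalline cohomology (\cite{FM}). Bhatt, Morrow and Scholze later removed the finiteness conditions and obtained the {\em quasi-syntomic topology} (\cite{BMS}). This paper deals with the following question: {\em can every flat cover of a scheme $X$ be refined by a syntomic cover, or at least by a quasi-syntomic one?}

\medskip

The usual tests do not separate these notions. Torsors under flat, finitely presented group schemes are themselves syntomic. Every flat cover of a regular curve has a syntomic refinement. Every finite flat cover $R\to S$ is refined by one with Gorenstein fibers, namely $S\ltimes \operatorname{Hom}_R(S,R)$. Nor is it enough to exhibit a cover which is not syntomic, or which does not lift, since all the covers that dominate it have to be excluded as well.

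\medskip

The closest earlier work that we know is that of Andr\'e and Fiorot (\cite{AF}). They separate the canonical, fpqc and fppf topologies by means of finite covers, using, among other things, rings with no finite Cohen--Macaulay extension (\cite{Bh}). Schr\"oer showed that the Zariski, \'etale, syntomic and fppf sites have spaces of points with the same sobrification (\cite{Sch}). Cotner and Zavyalov proved that pro-syntomic and flat cohomology agree for flat, finitely presented group schemes, and pointed out that the comparison with quasi-syntomic cohomology seems difficult (\cite[Appendix A]{CZ}). We have not found an answer to the question above in the literature.

\medskip

In this paper we answer it negatively for all Noetherian schemes of dimension at least three and for all singular normal surfaces. The next paragraphs describe the method.

\bigskip
\noindent{\bf Reading a refinement along a generic arc}
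\medskip

Write the completion of a singular local ring $R$ as $D/\fa$, with $D$ regular of minimal dimension, and let $\delta\geq 2$ be the order of $\fa$. Suppose that a finite flat cover $S$ of $R$ has a quasi-syntomic refinement. After enlarging the refinement we can lift it to a $D$-algebra $B$, and the equations of $S$ then have a solution in $B$ with errors in $\fa B$.

We restrict this approximate solution to an arc of $B$ lying over the generic tangent direction of $\Spec D$. The errors are combinations of generators of $\fa$ with unknown coefficients in $B$, but in order $\delta$ the arc only sees the values of these coefficients at its center. So, to leading order, the errors are polynomials in the tangent direction, however large $B$ may be.

For a certain monomial cover of the cone $uv=w^2$, this information forces the relation $uv=w^2$ to hold to leading order. After extracting roots of quadratic equations, an equation of $R$ of order $\delta$ can be written as a sum of such relations. Its initial form would then vanish at the generic tangent direction, which is absurd.

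For regular rings the obstruction is different. There we use the generic arc to confront Grothendieck's purity theorem with a finite projection of a Beauville surface onto the plane.

\bigskip
\noindent{\bf The results of this paper}
\medskip

\noindent{\bf Theorem \ref{main}.} {\em Let $R$ be a Noetherian local ring of dimension $d\geq 2$.
\begin{enumerate}
\item If $R$ is not regular, it has a finite flat cover with no quasi-syntomic refinement.
\item If $d\geq 3$, then $R$ has a finite flat cover with no syntomic refinement.
\item If $R$ has prime characteristic, then $R$ is regular if and only if every faithfully flat $R$-algebra has a quasi-syntomic refinement.
\end{enumerate}}

It follows that the syntomic and fppf sites of any nonempty scheme have different sheaves (Corollary \ref{global}). Part (1) applies in particular to singular complete intersections, so flat and quasi-syntomic covers differ already on the rings for which the quasi-syntomic site was designed. There are also Artinian examples (Example \ref{quintic}). We do not decide whether syntomic refinements always exist over a regular ring of dimension two. For normal varieties this is the only case of the syntomic question that we leave open (Remark \ref{left}).

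\bigskip
\noindent{\bf Organization of the paper}
\medskip

Section \ref{s1} contains the definitions and a lifting result for quasi-syntomic algebras. Generic arcs are constructed in section \ref{s2}, and the monomial covers of the quadric cone are studied in section \ref{s3}. Sections \ref{s4} and \ref{s5} treat singular and regular rings respectively. Theorem \ref{main} is proven in section \ref{s6}, which ends with two explicit examples.

\section{Syntomic and quasi-syntomic refinements}\label{s1}

We write $L_{C/R}$ for the cotangent complex, and refer to \cite{Ill} for its basic properties.

\begin{Def}
An $R$-algebra $C$ is {\em syntomic} if it is flat and finitely presented, with local complete intersection fibers. It is {\em quasi-syntomic} if it is flat and $L_{C/R}$ has Tor-amplitude in $[-1,0]$.
\end{Def}

Syntomic algebras are quasi-syntomic, and both classes are stable under base change. Let $k$ be a field and let $F=P/I$, with $P$ a polynomial ring over $k$ in any set of variables. The truncation of $L_{F/k}$ is the complex $I/I^2\to\Omega_{P/k}\otimes F$, whose second term is free. Hence $F$ is quasi-syntomic over $k$ if and only if $I/I^2$ is $F$-flat and $H_i(L_{F/k})=0$ for $i\geq 2$.

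\begin{Def}
Let $(R,\m)$ be a local ring. A {\em finite flat cover} of $R$ is a nonzero $R$-algebra which is finite and free as a module. A {\em syntomic} (resp.\ {\em quasi-syntomic}) {\em refinement} of an $R$-algebra $S$ is an $R$-algebra homomorphism $S\to C$, where $C$ is syntomic (resp.\ quasi-syntomic) over $R$ and $C\neq \m C$.
\end{Def}

A syntomic algebra can be lifted locally by lifting its equations. For a quasi-syntomic algebra there is an obstruction, because flat modules need not be projective. We now show that it disappears on a further cover.

\begin{Prop}\label{lift}
Let $A'\to A$ be a surjection of Artinian local rings with residue field $k$, and let $S$ be a finitely generated $A$-algebra with a quasi-syntomic refinement. Then there is a nonzero flat $A'$-algebra $B$ with an $A$-algebra homomorphism $S\to B\otimes_{A'}A$.
\end{Prop}

\begin{proof}
Call an algebra over an Artinian local ring {\em admissible} if it is nonzero, flat and countably generated, and its closed fiber is quasi-syntomic over $k$. Let $S\to C$ be the refinement.

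We first reduce to the case where $C$ is admissible. Consider the finite subsets $\lambda\subset C$ containing the images of fixed generators of $S$. Let $C_\lambda$ be the subalgebra generated by $\lambda$, let $F_\lambda=C_\lambda\otimes_Ak$, and let $M_\lambda$ be the conormal module of the presentation $k[Y_c: c\in\lambda]\to F_\lambda$. The modules $\Tor_1^A(C_\lambda,k)$ and $H_i(L_{F_\lambda/k})$, $i\geq 2$, are finitely generated and have colimit zero. The $M_\lambda$ are finitely presented and their colimit is flat over $C\otimes_Ak$. So we can choose $\lambda_1\subset\lambda_2\subset\cdots$ such that:
\begin{itemize}
\item the transition from $\lambda_n$ to $\lambda_{n+1}$ kills $\Tor_1$ and $H_2,\ldots,H_n$;
\item the map $M_{\lambda_n}\otimes F_{\lambda_{n+1}}\to M_{\lambda_{n+1}}$ factors through a finite free module.
\end{itemize}
Then $\bigcup_n C_{\lambda_n}$ is admissible and receives $S$.

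By induction on the length of the kernel of $A'\to A$, it now suffices to prove the following. {\em If this kernel is isomorphic to $k$ and $C$ is admissible, there is a homomorphism from $C$ to an admissible $A$-algebra $C_1$ which has a flat lifting to $A'$.} Indeed, such a lifting is admissible over $A'$.

Set $F=C\otimes_Ak$. The obstruction to the existence of a flat lifting of $C$ is a class $o(C)\in\Ext^2_F(L_{F/k},F)$, natural in $C$ (\cite[III.2]{Ill}). Let $M$ be the conormal module of a presentation of $F$ with countably many variables. Then $\Ext^2_F(L_{F/k},-)=\Ext^1_F(M,-)$. The module $M$ is flat, and it is countably presented because $F$ and $M$ have countable dimension over $k$. By \cite{Laz}, such a module is the colimit of a sequence of finite free modules $\varphi_n:F^{r_n}\to F^{r_{n+1}}$. In particular it has projective dimension at most one, and for any $F$-module $Q$,
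$$\Ext^1_F(M,Q)=\operatorname{coker}\Big(\prod_n Q^{r_n}\to\prod_n Q^{r_n},\quad (z_n)\mapsto (z_n-\varphi_n^tz_{n+1})\Big).$$
Represent $o(C)$ by a sequence of vectors $c_n\in F^{r_n}$, and lift the entries of $c_n$ and $\varphi_n$ to $C$. Let $Z_n$ be a vector of $r_n$ variables, and set
$$C_1=\varinjlim C[Z_n],\qquad Z_n\mapsto \varphi_n^tZ_{n+1}+c_n,\qquad F_1=C_1\otimes_Ak.$$
By construction $o(C)$ maps to zero in $\Ext^2_F(L_{F/k},F_1)$. The complex $L_{F_1/F}$ is a countably presented flat module in degree zero. Therefore $C_1$ is admissible and $\Ext^2_{F_1}(L_{F_1/F},F_1)=0$. By the transitivity triangle, the map
$$\Ext^2_{F_1}(L_{F_1/k},F_1)\longrightarrow\Ext^2_F(L_{F/k},F_1)$$
is injective. It sends $o(C_1)$ to the image of $o(C)$, so $o(C_1)=0$.
\end{proof}

\section{Generic arcs and initial values}\label{s2}

In this section $(D,\n,k)$ is a regular local ring with regular system of parameters $x_1,\ldots,x_e$. By an {\em arc} of a ring we mean a homomorphism to a valuation ring, which need not be discrete.

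\begin{Def}
A $D$-algebra $B$ is {\em formally flat} if $B\neq \n B$ and the natural map $(B/\n B)[X_1,\ldots,X_e]\to\gr_{\n}B$ is an isomorphism.
\end{Def}

Faithfully flat $D$-algebras are formally flat.

\begin{Lemma}\label{arc}
Let $B$ be formally flat. There is an arc $B\to V$, with residue field $\kappa$, and there is a subfield $K\subset\kappa$ containing the image of $B$, such that:
\begin{enumerate}
\item[(i)] $\n V=x_1V$, and this ideal is nonzero and proper;
\item[(ii)] the residues $\xi_2,\ldots,\xi_e\in\kappa$ of $x_2/x_1,\ldots,x_e/x_1$ are algebraically independent over $K$.
\end{enumerate}
We may take $K$, $\kappa$ and the quotient field of $V$ to be algebraically closed. Alternatively, if $B$ is Noetherian local and $B/\n B$ is Artinian, we may take $K$ to be the residue field of $B$ and $\kappa$ to be finite over $K(\xi_2,\ldots,\xi_e)$.
\end{Lemma}

\begin{proof}
Let $B'=B[\n/x_1]\subset B[1/x_1]$ be the chart of the blow up of $\n B$. Then $x_1$ is a nonzerodivisor of $B'$, it generates $\n B'$, and
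$$B'/x_1B'=(B/\n B)[X_2/X_1,\ldots,X_e/X_1].$$
Choose a prime $\mathfrak q$ of $B/\n B$, with residue field $K$. Its extension to this polynomial ring gives a prime $\mathfrak Q$ of $B'$ with residue field $K(\xi_2,\ldots,\xi_e)$. Let $\mathfrak P\subset\mathfrak Q$ be a minimal prime of $B'$. It consists of zerodivisors, so $x_1\notin\mathfrak P$. Any valuation ring $V$ dominating $(B'/\mathfrak P)_{\mathfrak Q}$ satisfies (i) and (ii).

For the first choice, take $V$ with algebraically closed quotient field, and replace $K$ by its algebraic closure in $\kappa$. In the second situation $\mathfrak Q$ is minimal over $x_1$, so $(B'/\mathfrak P)_{\mathfrak Q}$ is a Noetherian domain of dimension one. By the Krull--Akizuki theorem it is dominated by a discrete valuation ring with finite residue field extension.
\end{proof}

We call $B\to V$ a {\em generic arc}, and we write $\xi=(1,\xi_2,\ldots,\xi_e)$.

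\begin{Par}\label{setting}{\bf Notation and setting.}
Let $(R,\m,k)$ be a Noetherian local ring which is not regular, and let $x_1,\ldots,x_e$ be minimal generators of $\m$. By Cohen's theorem $\widehat R=D/\fa$, where $D$ is regular of dimension $e$. We lift the $x_i$ to a regular system of parameters of $D$ and keep the same names.

Let $\delta\geq2$ be the least degree of a nonzero form in the kernel of $k[X_1,\ldots,X_e]\to\gr_\m R$, and let $E$ be the space of forms of degree $\delta$ in that kernel. Thus $\fa\subset\n^\delta$, and $E$ is the image of $\fa$ in $\n^\delta/\n^{\delta+1}$.
\end{Par}

\begin{Prop}\label{formal}
If a finite flat cover $S$ of $R$ has a quasi-syntomic refinement, then there is a formally flat $D$-algebra $B$ with an $R$-algebra homomorphism $S\to B/\fa B$.
\end{Prop}

\begin{proof}
Apply Proposition \ref{lift} to $D/\n^n\to R/\m^n$ and $S/\m^nS$. For every $n$ we get a nonzero flat $D/\n^n$-algebra $B_n$ and a homomorphism $S\to B_n/\fa B_n$. Set $B=\prod B_n/\bigoplus B_n$. This operation is exact and commutes with multiplication by finitely generated ideals of $D$. Hence $B\neq\n B$, and there is an induced map $S\to B/\fa B$. For $n>j$ we have $\gr^j_\n B_n=(B_n/\n B_n)\otimes_kk[X]_j$, so the same equality holds for $B$.
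\end{proof}

\begin{Par}\label{initial}{\bf Weights and initial values.}
Let $B$ be formally flat, and fix a generic arc with algebraically closed fields. Fix also a compatible system of $2$-power roots of $x_1$ in $V$. Let $\Lambda$ be the integral closure of $K[\xi]$ in $\kappa$.

For $\nu\in\ZZ[1/2]$, $\nu\geq 0$, we say that $b\in B$ {\em has weight $\nu$} if $b/x_1^\nu\in V$ and its residue lies in $\Lambda$. This residue, which may be zero, is the {\em initial value} $\bar b$. The weight in use will always be clear from the context. Initial values are compatible with products, and with sums of elements of equal weight. Every element of $B$ has weight $0$ with initial value in $K$, and $x_i$ has weight $1$ with initial value $\xi_i$.

Let $E_K\subset K[\xi]$ be the $K$-span of the elements $\Phi(\xi)$, $\Phi\in E$. Since the image of $B$ in $\kappa$ lies in $K$,
\begin{equation}\label{error}
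\text{every element of $\fa B$ has weight $\delta$, with initial value in $E_K$.}
\end{equation}
\end{Par}

\begin{Lemma}\label{monic}
Let $P(T)=T^n+c_1T^{n-1}+\cdots+c_n\in B[T]$, where $c_i$ has weight $i\nu$ and $n\nu\leq\delta$. If $b\in B$ and $P(b)\in\fa B$, then $b$ has weight $\nu$, and
$$\bar b^n+\bar c_1\bar b^{n-1}+\cdots+\bar c_n\in E_K.$$
This element is zero if $n\nu<\delta$.
\end{Lemma}

\begin{proof}
By (\ref{error}), $P(b)/x_1^{n\nu}$ lies in $V$. Its residue lies in $E_K$, and is zero if $n\nu<\delta$. Hence $b/x_1^\nu$ is integral over $V$, so it belongs to $V$. Its residue satisfies the stated relation, so it is integral over $\Lambda$.
\end{proof}

\begin{Par}\label{spec}{\bf Specialization.}
Assume now that the zero locus of $E$ in $\PP^{e-1}_k$ has positive dimension, and choose an integral curve in it. After reordering the $x_i$, its generic point is $\theta=(1,\theta_2,\ldots,\theta_e)$, where $\theta_2$ is transcendental over $k$ and all the $\theta_i$ lie in an algebraic closure $\Omega_0$ of $k(\theta_2)$. We denote by $\bar k$ the algebraic closure of $k$ in $\Omega_0$. These choices depend only on $R$.

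Given $B$ and a generic arc, let $\Omega$ be an algebraic closure of the rational function field $K(\theta_2)$, and embed $\Omega_0$ in $\Omega$ over $k(\theta_2)$. The $K$-algebra map $K[\xi]\to\Omega$, $\xi_i\mapsto\theta_i$, extends to a homomorphism
$$\sigma:\Lambda\longrightarrow\Omega,\qquad\text{with }\ \sigma(E_K)=0.$$

For a subfield $F$ of an algebraically closed field, let $F^{(2)}$ be the union of all finite towers of quadratic extensions of $F$, separable or not. It is a field with no quadratic extension. We claim that
\begin{equation}\label{quad}
\sigma\big(\Lambda\cap K(\xi)^{(2)}\big)\subset K(\theta)^{(2)}.
\end{equation}
Indeed, let $K(\xi)\subset F\subset F'\subset\kappa$ with $[F':F]=2$. The minimal polynomial over $F$ of an element of $\Lambda\cap F'$ has degree at most two and has coefficients in $\Lambda\cap F$. The claim follows by induction along a tower.
\end{Par}

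\section{Monomial covers of the quadric cone}\label{s3}

\begin{Par}{\bf The rings $\Gamma_N$.}
Let $N=2m+1\geq5$, and let
$$I_N=\{-N\}\cup\{-m,\ldots,m\}\cup\{N\}.$$
Let $\Gamma_N\subset\ZZ[t,\zeta^{\pm1}]$ be the subring generated by the monomials $y_i=t\zeta^i$, $i\in I_N$. They satisfy $y_iy_j=y_{i'}y_{j'}$ whenever $i+j=i'+j'$. The elements $u=y_N$, $v=y_{-N}$ and $w=y_0$ generate a subring
$$\Gamma\simeq\ZZ[u,v,w]/(uv-w^2).$$

The ring $\Gamma_N$ is {\em free of rank $N$ over $\Gamma$}, with basis $1$ and the $y_i$ with $0<|i|\leq m$. These elements are linearly independent because their exponents in $\zeta$ are distinct modulo $N$. Their span is a ring, because for $|i|,|j|\leq m$,
\begin{equation}\label{table}
y_iy_j=\begin{cases}
w\,y_{i+j}&\text{if } |i+j|\leq m,\\
u\,y_{i+j-N}&\text{if } i+j>m,\\
v\,y_{i+j+N}&\text{if } i+j<-m.
\end{cases}
\end{equation}
\end{Par}

The next lemma says that this cover cannot be pushed off the cone by changing the constant terms of its equations. It is in the spirit of known results on non-extendability of projective varieties, and on the fibers of the map given by their quadrics (\cite{Lv}, \cite{Ver}).

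\begin{Lemma}\label{rigid}
Let $F\subset\kappa$ be fields, where $F$ has no quadratic extension. Let $y_i\in\kappa$, $i\in I_N$, satisfy
$$y_iy_j-y_{i'}y_{j'}\in F\qquad\text{whenever } i+j=i'+j'.$$
If $y_0,y_N,y_{-N}\in F$, $y_0\neq0$ and $y_1\notin F$, then $y_Ny_{-N}=y_0^2$.
\end{Lemma}

\begin{proof}
Dividing by $y_0$, we may assume that $y_0=1$. Set $y=y_1$, and note that $1,y,y^2$ are linearly independent over $F$. The elements $c=y\,y_{-1}$ and $\alpha=y_2-y^2$ lie in $F$, and so does
$$y_2y_{-1}-y_1=(c-1)y+\alpha c/y.$$
Multiplying by $y$, we find that $c=1$ and $\alpha=0$. So $y_i=y^i$ for $-1\leq i\leq2$.

Suppose that $y_i=y^i$ with $1\leq i<m$. Then $y_{i+1}=y^{i+1}+\beta$ with $\beta\in F$, and $y_{i+1}y_{-1}-y_i=\beta/y\in F$, so $\beta=0$. The same argument applies to negative indices. Hence $y_i=y^i$ for $|i|\leq m$. Finally, both
$$y_Ny_{-1}-y_m^2=\frac{y_N-y^N}{y}\qquad\text{and}\qquad y_Ny_{-2}-y_my_{m-1}=\frac{y_N-y^N}{y^2}$$
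lie in $F$. Since $y\notin F$, this forces $y_N=y^N$. Symmetrically, $y_{-N}=y^{-N}$.
\end{proof}

\begin{Prop}\label{certify}
In the setting of \ref{initial} and \ref{spec}, let $u,v,w\in B$ have weight $\delta/2$, with initial values in $K(\xi)^{(2)}$. Assume that:
\begin{enumerate}
\item[(i)] they define a homomorphism $\Gamma\to B/\fa B$ which extends to $\Gamma_N$;
\item[(ii)] $\sigma(\bar u)\sigma(\bar v)\neq0$, and $\sigma(\bar u)/\sigma(\bar v)$ is not an $N$-th power in $K(\theta)^{(2)}$.
\end{enumerate}
Then $\bar u\bar v=\bar w^2$.
\end{Prop}

\begin{proof}
Lift the images of the generators of $\Gamma_N$ to elements $y_i\in B$, with $(y_N,y_{-N},y_0)=(u,v,w)$. The relations (\ref{table}) hold modulo $\fa B$. By (\ref{error}), the $V$-module spanned by $1$ and the $y_i/x_1^{\delta/2}$ is then a ring. It is finite over $V$, so it equals $V$. In the same way, $1$ and the residues $\bar y_i$ span a finite $\Lambda$-algebra. So every $y_i$ has weight $\delta/2$, and
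\begin{equation}\label{approx}
\bar y_i\bar y_j-\bar y_{i'}\bar y_{j'}\in E_K\subset K(\xi)^{(2)}\qquad\text{whenever } i+j=i'+j'.
\end{equation}

Set $z_i=\sigma(\bar y_i)$. Since $\sigma(E_K)=0$, we have $z_iz_j=z_{i'}z_{j'}$ whenever $i+j=i'+j'$. In particular $z_0^2=z_Nz_{-N}\neq0$. It follows that $z_i/z_0=(z_1/z_0)^i$ for all $i\in I_N$, and therefore
$$\sigma(\bar u)/\sigma(\bar v)=(z_1/z_0)^{2N}.$$
By (ii) and (\ref{quad}), $\bar y_1\notin K(\xi)^{(2)}$. Now (\ref{approx}) and Lemma \ref{rigid} give the result.
\end{proof}

\section{Covers of singular rings}\label{s4}

\begin{Thm}\label{singular}
Let $R$ be a Noetherian local ring which is not regular, and let $E$ be the space of equations of lowest degree of its tangent cone, as in \ref{setting}. If the zero locus of $E$ in $\PP^{e-1}_k$ has positive dimension, then $R$ has a finite flat cover with no quasi-syntomic refinement.
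\end{Thm}

We construct the cover in \ref{products}--\ref{cover}, and prove the Theorem in \ref{proofsing}. Fix $\theta$ and $\Omega_0$ as in \ref{spec}.

\begin{Par}\label{products}{\bf An equation written as a sum of products.}
Choose $0\neq\Phi\in E$. A lifting of $\Phi$ to $R[X]$ takes at $x$ a value in $\m^{\delta+1}$, which can be absorbed in its coefficients. So there is a relation
\begin{equation}\label{relation}
\sum_{|\gamma|=\delta}c_\gamma x^\gamma=0\quad\text{in } R,\qquad\text{where }\ \sum c_\gamma X^\gamma\equiv\Phi\pmod{\m}.
\end{equation}

We will use forms in the $X_i$ with nonnegative exponents in $\ZZ[1/2]$. The {\em value} of such a form is the element of $\Omega_0$ obtained by reducing the coefficients modulo $\m$ and setting $X=\theta$. It depends on a choice of roots of the $\theta_i$, but the value of a monomial is well defined up to a factor in $\bar k^*$.

We claim that there are forms $u_1,v_1,\ldots,u_r,v_r,h$ of degree $\delta/2$, whose coefficients are integer polynomials in the $c_\gamma$, such that:
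\begin{enumerate}
\item[(a)] $\sum_\gamma c_\gamma X^\gamma=\sum_{j=1}^ru_jv_j$, identically in $X$ and in the $c_\gamma$;
\item[(b)] for every choice of roots and every $j$, the values of $u_j$ and $v_j$ are linearly independent over $\bar k$;
\item[(c)] for every choice of roots, the value of $h^2$ is not in the $\bar k$-span of the values of $u_1v_1,\ldots,u_rv_r$.
\end{enumerate}

Consider the monomials $X_1^{\delta/2-\epsilon}X_2^\epsilon$ with $\epsilon\in\ZZ[1/2]\cap[0,1]$. Since $\theta_2$ is transcendental, their values are linearly independent over $\bar k$, and so are the values of their squares. Let $W\subset\Omega_0$ be the finite dimensional $\bar k$-space spanned by the values of the $X^{\gamma/2}$, $|\gamma|=\delta$. Choose two of these monomials, $\alpha$ and $\beta$, whose values are linearly independent modulo $W$. For $f=c_\gamma X^{\gamma/2}$ and $g=X^{\gamma/2}$ we have
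$$c_\gamma X^\gamma=(f+\alpha)(g+\beta)+(-\alpha)(g+\beta)+(f+\alpha)(-\beta)+\alpha\beta.$$
Summing over $\gamma$ gives (a) and (b). The values of the products $u_jv_j$ lie in a finite dimensional space which does not depend on the choice of roots. So a third monomial $h$ of the same type satisfies (c).
\end{Par}

\begin{Par}\label{tower}{\bf A tower of quadratic covers.}
Let $M$ be a power of $2$ which is a common denominator of all the exponents used. Set
$$R_1=R[s_1,\ldots,s_e]/(s_1^M-x_1,\ldots,s_e^M-x_e),$$
and regard the forms above as elements of $R_1$ through $X_i^{1/M}\mapsto s_i$. Put $b_j=u_1v_1+\cdots+u_jv_j$. Then $b_0=0$, and $b_r=0$ in $R_1$ by (\ref{relation}).

Let $R_2$ be obtained from $R_1$ by adjoining $T_1,\ldots,T_{r-1}$ and $w_1,\ldots,w_r$, subject to
\begin{equation}\label{eqs}
T_j(h-T_j)=b_j,\qquad w_j^2=u_jv_j.
\end{equation}
It is a finite flat cover of $R$. Set $T_0=T_r=0$, so that the first equation holds for $0\leq j\leq r$. For $1\leq j\leq r$ define
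$$u_j'=T_j-T_{j-1},\qquad v_j'=h-T_j-T_{j-1}.$$
We have the polynomial identities
\begin{equation}\label{telescope}
u_j'v_j'=T_j(h-T_j)-T_{j-1}(h-T_{j-1}),\qquad \sum_{j=1}^ru_j'v_j'=0.
\end{equation}
Therefore
\begin{equation}\label{two}
u_jv_j=w_j^2=u_j'v_j'\quad\text{in } R_2.
\end{equation}

By an {\em evaluation} we mean a solution $(s,T,w)$ in $\Omega_0$ of the equations $s_i^M=\theta_i$ and (\ref{eqs}), with coefficients reduced modulo $\m$ and with $\theta_1=1$. There are finitely many evaluations. Since $\Phi(\theta)=0$, we have $b_r=0$ in each of them, so (\ref{two}) holds there too. By (b) its three terms are nonzero.

We claim that {\em in every evaluation the ratios $u_j/v_j$ and $u_j'/v_j'$ are transcendental over $k$}. For the first ratio this is (b). If $v_j'=\lambda u_j'$ with $\lambda\in\bar k^*$, then
$$h^2-4b_j=(h-2T_j)^2=(v_j'-u_j')^2=\frac{(\lambda-1)^2}{\lambda}\,u_jv_j,$$
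which contradicts (c).
\end{Par}

\begin{Par}\label{cover}{\bf The cover.}
Let $L\subset\Omega_0$ be a finite extension of $k(\theta)$ containing all the evaluations. Each of the finitely many ratios $\rho$ just considered satisfies $[L:k(\rho)]<\infty$. Choose a prime $N\geq5$ larger than all these degrees.

By (\ref{two}), the triples $(u_j,v_j,w_j)$ and $(u_j',v_j',w_j)$ define $2r$ homomorphisms $\Gamma\to R_2$. Let $S$ be the tensor product over $R_2$ of the $2r$ corresponding algebras $\Gamma_N\otimes_\Gamma R_2$. It is a finite flat cover of $R$.
\end{Par}

\begin{Par}\label{proofsing}{\em Proof of Theorem \ref{singular}.}
Suppose that $S$ has a quasi-syntomic refinement. Let $S\to B/\fa B$ be as in Proposition \ref{formal}, and use the notation of \ref{initial} and \ref{spec}. Lift the $c_\gamma$ to $D$, and lift the images of the generators $s_i$, $T_j$, $w_j$ to $B$, keeping $T_0=T_r=0$. Define $u_j,v_j,h,b_j,u_j',v_j'\in B$ by the same formulas as before.

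Since $\delta>1$, Lemma \ref{monic} shows that $s_i$ has weight $1/M$ and that $\bar s_i^{\,M}=\xi_i$. So $\bar s_i\in K(\xi)^{(2)}$. It follows that $u_j$, $v_j$ and $h$ have weight $\delta/2$, with initial values in $K(\xi)^{(2)}$. By Lemma \ref{monic} applied to (\ref{eqs}), the same is true of $T_j$ and $w_j$, and hence of $u_j'$ and $v_j'$. The initial values satisfy (\ref{eqs}) up to elements of $E_K$, so their images under $\sigma$ form an evaluation.

Let $\rho$ be one of the ratios $\sigma(\bar u_j)/\sigma(\bar v_j)$ or $\sigma(\bar u_j')/\sigma(\bar v_j')$. Since $\theta_2$ is algebraic over $k(\rho)$, the element $\rho$ is transcendental over $K$. So an $N$-th root of $\rho$ has degree $N$ over $K(\rho)$. On the other hand, an element of $K(\theta)^{(2)}$ lies in an extension of $K(\rho)$ of degree $2^a[KL:K(\rho)]$ for some $a$, and
$$[KL:K(\rho)]\leq[L:k(\rho)]<N.$$
As $N$ is an odd prime, $\rho$ is not an $N$-th power in $K(\theta)^{(2)}$.

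Proposition \ref{certify} therefore applies to all $2r$ triples, and gives
$$\bar u_j\bar v_j=\bar w_j^2=\bar u_j'\bar v_j',\qquad j=1,\ldots,r.$$
Summing over $j$, and using (a) and (\ref{telescope}), we obtain $\Phi(\xi)=0$. This is impossible, because $\Phi$ is a nonzero form and $\xi_2,\ldots,\xi_e$ are algebraically independent over $K$. \qed
\end{Par}

\begin{Rem}
The proof uses a refinement $C$ only through the quotients $C/\m^nC$. So, when $k$ has characteristic $p$, it also excludes refinements which are quasi-syntomic in the $p$-complete sense of \cite{BMS}.
\end{Rem}

\section{Covers of regular rings}\label{s5}

The local rings of a syntomic algebra over a regular ring are complete intersections, so they are subject to Grothendieck's local Lefschetz theorems.

\begin{Thm}\label{SGA}{\rm(\cite[X.3.4 and XI.3.13]{SGA2})}
Let $B$ be a complete local complete intersection, with punctured spectrum $U$.
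\begin{enumerate}
\item If $\dim B\geq3$, every finite \'etale cover of $U$ extends to a finite \'etale cover of $\Spec B$.
\item If $\dim B\geq4$, every line bundle on $U$ is trivial.
\end{enumerate}
\end{Thm}

We will apply this to the cone over a surface with infinite fundamental group. The cone has to be flat over affine space, and Beauville's surfaces (\cite[Chapter X]{Be}) have this property for a suitable projection.

\begin{Par}\label{beau}{\bf Beauville surfaces.}
Let $n\in\{5,7\}$, and work over $\ZZ[1/n]$. Let $Z\subset\PP^2$ be the Fermat curve $x^n+y^n+z^n=0$, of genus $g>0$. The group scheme $G=\mu_n\times\mu_n$ acts on it by scaling $x$ and $y$, and the quotient map is
$$\pi:Z\to\PP^1,\qquad [x:y:z]\mapsto[x^n:y^n].$$
The nontrivial stabilizers are the two factors of $G$ and the diagonal. They correspond to three of the $n+1\geq6$ points of $\PP^1(\mathbb F_n)$. Choose $\phi\in\mathrm{GL}_2(\mathbb F_n)$ which moves these three points to three other points. Then $G$ acts freely on $Z\times Z$ through $(\mathrm{id},\phi)$. Let $Y$ be the quotient, so that $Z\times Z\to Y$ is finite \'etale.

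The curve $Z$ has the section $[1:-1:0]$, and so it embeds in its Jacobian. Pulling back multiplication by $n^i$ gives finite \'etale covers $Z_i\to Z$ of degree $n^{2gi}$. Their fibers over $\ZZ[1/n]$ are geometrically connected (\cite[\S9]{Mil}).
\end{Par}

\begin{Lemma}\label{split}
There is a finite morphism $f:Y\to\PP^2$ such that the ring
$$S_0=\bigoplus_{i\geq0}H^0(Y,f^*\cO(i))$$
is free of rank $2n^2$ over $\ZZ[1/n][X_1,X_2,X_3]$.
\end{Lemma}

\begin{proof}
The ring $\bigoplus_iH^0(Z,\cO(ni))$ is free over $\ZZ[1/n][x^n,y^n]$. A basis is given by the monomials $x^ay^bz^c$ with $0\leq a,b,c<n$ and $n\mid a+b+c$, and there is one for each character of $G$. So the summand of $\pi_*\cO_Z$ attached to the trivial character is $\cO$, and each of the others is $\cO(-1)$ or $\cO(-2)$.

The direct image of $\cO_Y$ on $\PP^1\times\PP^1$ is the invariant part of $\pi_*\cO_Z\boxtimes\pi_*\cO_Z$. In each invariant summand the two characters are both trivial or both nontrivial. Hence this direct image is a sum of $n^2$ line bundles $\cO(-a,-b)$ with $a,b\geq0$ and $|a-b|\leq1$.

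Let $\psi:\PP^1\times\PP^1\to\PP^2$ be the multiplication of binary linear forms, so that $\psi^*\cO(1)=\cO(1,1)$. Using either factor, it identifies $\PP^1\times\PP^1$ with the divisor $X_1s^2+X_2st+X_3t^2=0$ in $\PP^2\times\PP^1$. Pushing forward the exact sequence of this divisor gives
$$\psi_*\cO=\cO\oplus\cO(-1),\qquad \psi_*\cO(1,0)\simeq\psi_*\cO(0,1)\simeq\cO^2.$$
Let $f$ be the composition $Y\to\PP^1\times\PP^1\to\PP^2$. By the projection formula, $f_*\cO_Y$ is a sum of $2n^2$ line bundles $\cO(-b)$ with $b\geq0$, and the lemma follows.
\end{proof}

\begin{Thm}\label{regular}
Every regular local ring of dimension at least three has a finite flat cover, of degree $50$ or $98$, with no syntomic refinement.
\end{Thm}

\begin{proof}
Let $R$ be the ring. Choose $n\in\{5,7\}$ invertible in $R$, and let $x_1,x_2,x_3$ be part of a regular system of parameters. Let $S$ be the base change of $S_0$ along $X_i\mapsto x_i$, and suppose that $S\to C$ is a syntomic refinement. Since $C$ is faithfully flat, we may localize at $(x_1,x_2,x_3)$ and assume that this is the maximal ideal $\m$.

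Let $B$ be the completion of the strict henselization of $C$ at a prime minimal over $\m C$. It is a complete intersection of dimension three, flat over $R$, and $B/\m B$ is Artinian. Its residue field $K$ is separably closed. By Theorem \ref{SGA}, every surjective finite \'etale cover of the punctured spectrum $U$ has a section.

The $x_i$ have no common zero on $U$. So $S_0\to B$ induces a morphism $U\to\Proj S_0=Y$, whose composition with $f$ is $[x_1:x_2:x_3]$. It lifts to a morphism $(q,q'):U\to Z\times Z$, and $q$ lifts to $Z_i$ for every $i$.

Take a generic arc $B\to V$ whose residue field $\kappa$ is finite over $K(\xi_2,\xi_3)$ (Lemma \ref{arc}, with $D=R$). The generic point of $\Spec V$ maps to $U$. By properness, the morphisms above induce $V$-points, and hence $\kappa$-points, of $Z\times Z$ and of the $Z_i$. The $\kappa$-point of $Z\times Z$ maps to $[1:\xi_2:\xi_3]$, the generic point of $\PP^2_K$. So it lies over the generic point of $(Z\times Z)_K$, and its first component gives an embedding $K(Z)\subset\kappa$.

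This embedding extends to the function field $K(Z_i)$, which has degree $n^{2gi}$ over $K(Z)$, for every $i$. But $\kappa$ is finitely generated over $K$, so the algebraic closure of $K(Z)$ in $\kappa$ has finite degree. This is a contradiction.
\end{proof}

\section{Flat covers and the syntomic topology}\label{s6}

\begin{Thm}\label{main}
Let $R$ be a Noetherian local ring of dimension $d\geq 2$.
\begin{enumerate}
\item If $R$ is not regular, it has a finite flat cover with no quasi-syntomic refinement.
\item If $d\geq 3$, then $R$ has a finite flat cover with no syntomic refinement.
\item If $R$ has prime characteristic, then $R$ is regular if and only if every faithfully flat $R$-algebra has a quasi-syntomic refinement.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{left}
Some hypothesis on the dimension is needed in (2). An fppf covering of a regular curve over a field can be refined by a quasi-finite flat one, and the normalization of the latter is regular, hence syntomic over the curve. Our results say nothing about syntomic refinements over regular rings of dimension two. They also do not cover those singular rings of dimension at most one for which the zero locus in Theorem \ref{singular} is finite or empty.
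\end{Rem}

\begin{Par}{\em Proof of Theorem \ref{main}.}
If $R$ is not regular, the zero locus of $E$ contains $\Proj\gr_\m R$, which has dimension $d-1\geq1$. So (1) follows from Theorem \ref{singular}. Part (2) follows from (1) and Theorem \ref{regular}.

One implication of (3) follows from (1). The other is a standard argument with perfections, which we recall. Let $R$ be regular of characteristic $p$ and let $S$ be faithfully flat over $R$. The map $R_{\rm perf}\to S_{\rm perf}$ is a filtered colimit of copies of $R\to S$, so it is faithfully flat. The map $R\to R_{\rm perf}$ is faithfully flat, because the Frobenius map of a regular ring is flat (\cite{Ku}). Finally, $L_{S_{\rm perf}/\mathbb F_p}=0$, and $L_{R/\mathbb F_p}$ is a flat module in degree zero because $\mathbb F_p\to R$ is a regular homomorphism. Hence
$$L_{S_{\rm perf}/R}\simeq L_{R/\mathbb F_p}\otimes_RS_{\rm perf}[1]$$
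has Tor-amplitude in $[-1,0]$, and $S\to S_{\rm perf}$ is a quasi-syntomic refinement. \qed
\end{Par}

\begin{Cor}\label{global}
Let $X$ be a Noetherian scheme which has dimension at least three, or which has a singular local ring of dimension two. Then $X$ has an fppf covering that is not refined by any syntomic covering. Moreover, for every nonempty scheme $T$ there is a sheaf on the big syntomic site of $T$ which is not an fppf sheaf.
\end{Cor}

\begin{proof}
There is a closed point $x\in X$ whose local ring satisfies the hypothesis of (1) or (2) in Theorem \ref{main}. The resulting cover of $\cO_{X,x}$ extends to a surjective finite locally free morphism $U'\to U$ over a neighborhood $U$ of $x$. Consider the covering $\{U'\to X,\ X\setminus\{x\}\to X\}$. In a syntomic refinement, a member whose image contains $x$ would factor through $U'$, and this is impossible.

For the last assertion, consider the cover $\Spec\Gamma_5\times T\to\Spec\Gamma\times T$. It has no syntomic refinement, as one sees by restricting to a residue field of $T$ and applying Example \ref{quintic} below. A Grothendieck topology is determined by its sheaves, so the two sites have different sheaves.
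\end{proof}

\begin{Ex}\label{quintic}
Let $k$ be any field, and let
$$R=k[u,v,w]_{(u,v,w)}/\big((uv-w^2)+\mathfrak b\big),\qquad \mathfrak b\subset(u,v,w)^3.$$
For instance, $R$ may be the local ring of the quadric cone at its vertex, or the Artinian complete intersection $k[u,v,w]/(uv-w^2,u^3,v^3)$. Then the cover $\Gamma_5\otimes_\Gamma R$, of degree five, has no quasi-syntomic refinement.

To see this, take $(x_1,x_2,x_3)=(w,u,v)$. Here $\delta=2$, the space $E$ is spanned by $X_2X_3-X_1^2$, and we can take $\theta=(1,\theta_2,\theta_2^{-1})$. The element $\theta_2^2$ is not a fifth power in $K(\theta_2)^{(2)}$. So a refinement would give $\xi_2\xi_3=1$ by Propositions \ref{formal} and \ref{certify}, contradicting Lemma \ref{arc}.
\end{Ex}

\begin{Ex}
Covers of degree at most two are syntomic. From dimension four on, degree three already gives counterexamples over regular rings, by a short argument which may be known to experts.

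Let $R$ be regular with regular system of parameters $a,b,c,d$; higher dimensions reduce to this case by localization. Let $S$ be the quotient of $R[y,z]$ by the $2\times2$ minors of
$$\begin{pmatrix} y+b& z+c& d\\ a& y& z\end{pmatrix}.$$
This is the generic triple cover (see \cite{Mir}), which is free with basis $1,y,z$. Suppose that $S\to C$ is a syntomic refinement, and let $B$ be the completion of $C$ at a prime minimal over $\m C$. The entries of the matrix lie in the maximal ideal of $B$, and the matrix has rank exactly one on the punctured spectrum $U$.

By Theorem \ref{SGA} the image of the matrix is a trivial line bundle on $U$. Since $H^0(U,\cO_U)=B$, the matrix is the product of a column in $B^2$ and a row in $B^3$, neither of which vanishes at any point of $U$. As $\dim B=4$, Krull's theorem shows that each of them has a unit entry. So the matrix has a unit entry, which is a contradiction.
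\end{Ex}

\end{document}
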